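\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\c}{\mathfrak{c}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\tp}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}\,}
\newtheorem{thm}{Theorem}[section]
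\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Quantization of arbitrary conjugacy classes\\ of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every conjugacy class, closed or not, of a simply connected simple complex group, we quantize the ring of regular functions equivariantly, by operators on an irreducible highest weight module over the quantum group. For closed classes we give the defining relations in all types.
\end{abstract}

\section{Introduction}
We quantize all conjugacy classes of a simply connected simple complex group $G$ along the Semenov-Tian-Shansky bracket. The quantization is equivariant under $U_\hbar(\g)$ and is realized on an irreducible module of highest weight. There is no restriction on the type of $G$, on the stabilizer, or on the Jordan form of the class.

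Mudrov presented closed classes of the classical groups as quotients of the reflection equation algebra $\C_\hbar[G]$ acting on highest weight modules. He treated Levi stabilizers in \cite{M2}, the remaining classes of $SP(2n)$ in \cite{M3}, and the orthogonal case in \cite{M4} and, with Ashton, in \cite{AM}. The group $G_2$ was done in \cite{BMO}. The most complete theory we know of is \cite{M5}. It covers closed classes of the four infinite series, proves semi-simplicity of the associated module category for almost all $q$, and leaves the exceptional types as an expectation. The link with Kostant's problem is studied in \cite{KST}. All these works concern closed classes.

Our results are as follows. Let $O$ be the class of $t\exp(e)$, where $t$ is semi-simple and $e$ is a nilpotent element of its centralizer $\k$. The ring $\C[O]$ has a quantization inside $\End(L_\la)$, where $L_\la$ is irreducible and $q^{2(\la+\rho)}=tq^{2\gm}$. Here $\gm$ is the unipotent infinitesimal character of the orbit of $e$. This quantization is the image of $\C_\hbar[G]$ exactly when the closure $\overline O$ is normal (Theorem \ref{main}). For closed classes we find all quantizations by quotients of $\C_\hbar[G]$, and their defining relations (Theorem \ref{closed}). For them we also prove the semi-simplicity of \cite{M5} in all types, under an explicit condition on $q$ which is vacuous for $t$ of finite order (Theorem \ref{semisimple}).

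One may ask for more: is every closure $\overline O$ quantized by a quotient of $\C_\hbar[G]$? Such quotients are in bijection with the analogous quotients for the orbit of $e$ in $\k$ (Theorem \ref{bijection}). The answer is yes for all classes of $SL(n)$ and $SP(2n)$ (Theorem \ref{symplectic}), which removes the closedness hypothesis from the main theorem of \cite{M3}, apart from its explicit relations. In general the answer is no: there is a counterexample in $E_8$ (Proposition \ref{E8}).

The method avoids singular vectors. We induce a quantization from $\k$ to $G$ by a twisted Knizhnik-Zamolodchikov (KZ) associator. The associator is due to Enriquez and Etingof \cite{EE}, who used it to construct star products on homogeneous spaces; so the bare existence of a star product on a closed class is not our claim. Its reflection identity goes back to Enriquez \cite{En}, and the relation of such identities to $\C_\hbar[G]$ is explained in \cite{BBJ}. We prove the versions that we need. We then apply the associator to quantized nilpotent orbits, compute the central character of the induced algebra, and match the ideals on the two sides. The passage to highest weight modules follows the projectivity argument of Bernstein, Gelfand and Joseph, see \cite{Jo}.

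For non-closed classes we rely on the results of \cite{Lo,LMM,MM,Br} about nilpotent orbits, and we do not obtain explicit relations. The closed case is independent of those results. Outside Section \ref{secTP}, the deformation parameter is formal.

\section{Classical conjugacy classes}
Let $T\subset G$ be a maximal torus with Lie algebra $\h$, Weyl group $W$, roots $\Rm\supset\Rm^+\supset\Pi$, weight lattice $P$ and fundamental weights $\omega_1,\ldots,\omega_r$. We identify $\g$ with $\g^*$ by the invariant form for which short roots have square length $2$.

Fix $t\in T$. Let $K$ be its centralizer, with Lie algebra $\k$. We write $\Rm_\k$, $\Pi_\k$, $W_\k$, $\rho_\k$ for the root data of $\k$, $\c$ for its centre, and $\Nc\subset[\k,\k]$ for its nilpotent cone. We use the following facts from \cite{St,Ko}.

The group $K$ is connected and $W_\k$ is the stabilizer of $t$ in $W$. Hence $x\mapsto te^x$ identifies the formal neighbourhood of $0$ in $\h/W_\k$ with that of $t$ in $T/W$. The fibre $\Fc$ of $G\to T/W$ through $t$ is reduced and normal, and
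\begin{equation}\label{fibre}
G\times_K\Nc\to\Fc,\qquad (g,x)\mapsto g\,te^xg^{-1},
\end{equation}
is an isomorphism. An irreducible $G$-module $V$ occurs in $\C[\Fc]$ with multiplicity $\dim V[0]$.

Every class $O\subset\Fc$ equals $G\times_KO_e$ for a nilpotent orbit $O_e\subset\Nc$. Thus $\C[O]=\Ind_K^G\C[O_e]$ and $\C[\overline O]=\Ind_K^G\C[\overline O_e]$. The ring $\C[O]$ is the normalization of $\C[\overline O]$, and $O$ is closed exactly when $e=0$.

Let $f_i$ be the character of $V(\omega_i)$. Define the covariant $\nabla f_i\colon\g\to\C[G]$ by $\nabla f_i(x)(g)=\Tr_{V(\omega_i)}(xg)$.

\begin{propn}\label{equations}
Let $O$ be the class of $t$. The restrictions of the $\nabla f_i$ span $\Hom_G(\g,\C[O])$. The ideal of $O$ is generated by the $f_i-f_i(t)$ and by the components of those $\sum c_i\nabla f_i$, $c\in\C^r$, which vanish at $t$.
\end{propn}
\begin{proof}
The series $f_i(te^x)-f_i(t)$ form a basis of $\m/\m^2$, where $\m$ is the maximal ideal of $\C[\![\k]\!]^K$. So their linear terms span $\c^*=\Hom_G(\g,\C[O])$.

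Let $x'$ be the projection of $x$ to $[\k,\k]$. Choose $f=\sum c_if_i$ with $f(te^x)-f(t)=(x',x')$ modulo $\m^2$. Elements of $\m^2$ have no linear terms, and their quadratic terms vanish on $[\k,\k]$. Hence $\nabla f$ vanishes at $t$, and the Hessian of $f(te^x)$ at $0$ is non-degenerate on $[\k,\k]=T_0\Nc$. By (\ref{fibre}), our equations define $G\times_KY$ for a closed $K$-stable subscheme $Y\ni0$ of $\Nc$. We have just shown that $T_0Y=0$. Every orbit closure in $\Nc$ contains $0$, so $Y$ is the reduced point.
\end{proof}

\section{Quantum group and the matrices $\Q_V$}
Put $\D=\C[\![\hbar]\!]$, $\F=\C(\!(\hbar)\!)$ and $q=e^\hbar$. We take $U_\hbar(\g)$ with the conventions of \cite{M3}; the universal R-matrix $\Ru$ then lies in the completion of $U_\hbar(\mathfrak b^-)\tp U_\hbar(\mathfrak b^+)$. A finite dimensional $G$-module and its deformation are denoted by the same letter. By $U_q(\g)$ we mean the $\F$-algebra generated by the Chevalley generators and $q^{h_\nu}$, $\nu\in P$.

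The algebra $\C_\hbar[G]\subset U_q(\g)$ is the $\D$-span of the entries of the matrices $\Q_V=(\pi_V\tp\mathrm{id})(\Ru_{21}\Ru)$. The entries for irreducible $V$ form a basis. It is a module algebra under the adjoint action, and it quantizes the Semenov-Tian-Shansky bracket \cite{M1}. Regard $\Q_V$ as an equivariant endomorphism of the right module $V\tp\C_\hbar[G]$. In terms of the braiding $c$, the Yang-Baxter equation gives
\begin{equation}\label{fusion}
\Q_{V\tp V'}=c_{V,V'}^{-1}\,(1\tp\Q_V)\,c_{V,V'}\,(1\tp\Q_{V'}).
\end{equation}
This is the multiplication table of $\C_\hbar[G]$. So, for a module algebra $B$, a natural family of equivariant $B$-linear endomorphisms of the $V\tp B$ which satisfies (\ref{fusion}) and $\Q_{\D}=1$ defines an equivariant homomorphism $\C_\hbar[G]\to B$.

\begin{definition}
A quantization of $\C[O]$ is a $U_\hbar(\g)$-module algebra $B$, which is a direct sum of $\D$-free modules of finite rank and satisfies $B/\hbar B=\C[O]$, together with an equivariant homomorphism $\C_\hbar[G]\to B$ deforming the restriction map. An embedded quantization of $\overline O$ is an equivariant $\D$-free quotient of $\C_\hbar[G]$ with classical limit $\C[\overline O]$.
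\end{definition}

The invariants of $\C_\hbar[G]$ form its centre. They are spanned by the $q$-traces $\tau_V=\Tr(q^{2h_\rho}\Q_V)$, and $\tau_V\mapsto\Tr_V$ is an isomorphism onto $\D[T]^W$. The isotypic components of $\C_\hbar[G]$ are finitely generated over the centre \cite{M1}.

Let $M_\la$ be the Verma module of highest weight $\la\in\hbar^{-1}\h^*[\![\hbar]\!]$, let $v$ be its highest vector, and let $L_\la$ be its irreducible quotient. Write $\ev_\la(a)$ for the coefficient of $v$ in $av$. The triangular form of $\Ru$ gives
\begin{equation}\label{ev}
\ev_\la(\Q_V)=\pi_V(q^{2\la}),\qquad \ev_\la(\tau_V)=\Tr_V(q^{2(\la+\rho)}).
\end{equation}
Let $V$ be irreducible with Casimir eigenvalue $c_V$. Then
\begin{equation}\label{CH}
\prod_\nu\bigl(\Q_V-\nu(s)q^{(\nu,\nu)-c_V}\bigr)=0,
\end{equation}
where $\nu$ runs over the distinct weights of $V$, and the coefficients, which are $W$-invariant functions of $s\in T$, are read as central elements. Indeed, for generic $\la$ the module $V\tp M_\la$ is a direct sum of Verma modules $M_{\la+\nu}$, on which $\Q_V$ acts by these scalars with $s=q^{2(\la+\rho)}$; cf.\ \cite{M2}.

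Let $\mathcal X$ be the set of $\D$-algebra homomorphisms $\chi\colon\D[\h]^{W_\k}\to\D$ which reduce modulo $\hbar$ to evaluation at $0$. They extend to formal power series. The formula
\begin{equation}\label{chi}
\tau_V\mapsto\chi\bigl(\Tr_V(te^x)\bigr)
\end{equation}
identifies $\mathcal X$ with the set of central characters of $\C_\hbar[G]$ which reduce to evaluation at $t$. Let $S_\chi$ be the corresponding central quotient of $\C_\hbar[G]$. It has $\D$-finite isotypic components, and $S_\chi/\hbar S_\chi=\C[\Fc]$. We write $\chi_\gm$ for evaluation at $2\hbar\gm$.

\section{Verma module $M_\la$}
Call $\gm\in\h^*+\c^*[\![\hbar]\!]$ dominant if $\mathrm{Re}\,(\gm,\al)\geqslant0$ for all $\al\in\Rm^+_\k$. Given such $\gm$, put
\begin{equation}\label{lambda}
\la=\frac{\log t}{2\hbar}+\gm-\rho,\qquad\mbox{so that}\quad q^{2(\la+\rho)}=tq^{2\gm}.
\end{equation}
Then $M_\la$ has central character $\chi=\chi_\gm$. We write $S=S_\chi[\hbar^{-1}]$, and $\End^\circ$ for the locally finite part of $\End_\F$ under the adjoint action.

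\begin{lemma}\label{projective}
For finite dimensional $V$, the functor $\Hom(V\tp M_\la,-)$ is exact on subquotients of modules $V'\tp M_\la$ with $V'$ finite dimensional. Also, $\dim\Hom(V,\End^\circ M_\la)=\dim V[0]$.
\end{lemma}
\begin{proof}
Suppose $M_{\la+\nu}$, $\nu\in\Z_+\Pi$, has central character $\chi$. Then $tq^{2(\gm+\nu)}=w(tq^{2\gm})$ for some $w\in W$. Reducing modulo $\hbar$ gives $w\in W_\k$, hence $\nu=w\gm-\gm$. Taking real parts and using dominance, we get $\nu=0$.

So $\Hom(M_\la,N)$ is the $\la$-weight space of the generalized $\chi$-eigenspace of $N$, which is exact in $N$. Both claims follow from $\Hom(V\tp M_\la,N)=\Hom(M_\la,V^*\tp N)$. For the second, use the Verma filtration of $V^*\tp M_\la$.
\end{proof}

\begin{lemma}\label{kill}
An invariant submodule $I\subset\C_\hbar[G]$ annihilates $L_\la$ if and only if $\ev_\la(I)=0$.
\end{lemma}
\begin{proof}
If $\ev_\la(I)=0$, then $\F Iv\subset L_\la$ is stable under the positive Borel subalgebra and does not contain $v$. So it has no singular vectors and is zero. Invariance gives $IU_q(\g)=U_q(\g)I$, hence $IL_\la=0$. The converse is obvious.
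\end{proof}

The next statement is a version of the annihilator theorem of Joseph and Letzter \cite{JL}.

\begin{propn}\label{Kostant}
The map $S\to\End^\circ M_\la$ is bijective, and $S\to\End^\circ L_\la$ is surjective.
\end{propn}
\begin{proof}
The module $M_\la$ has finite length, and $U_q(\g_-)$ is a domain. So it contains an irreducible Verma submodule $M'$, with highest vector $v'$. The algebra $\C_\hbar[G][\hbar^{-1}]$ contains each Chevalley generator multiplied by some $q^{h_\nu}$ \cite{Jo}. Hence every non-zero weight vector generates $M'$ over it.

Consider $N=S_\chi v'$, which spans $M'$. On each weight space of $M'$, finitely many functionals of the form $y\mapsto$ (coefficient of $v'$ in $ay$), $a\in\C_\hbar[G]$, separate vectors. By (\ref{ev}) they map $N$ to $\D$. So the weight spaces of $N$ are $\D$-free of finite rank.

Thus $N/\hbar N=\C[Z]$ for a closed $T$-stable subscheme $Z\subset G$, and $\C[Z]$ has character $\prod_{\al>0}(1-e^{-\al})^{-1}$. By (\ref{ev}), its projection to weight zero is evaluation at $t$. So conjugation by a regular cocharacter contracts $Z$ to $t$, and $Z\subset tU$ as a set, for a maximal unipotent subgroup $U$ normalized by $T$. The character shows $\dim Z=\dim U$, hence $Z=tU$ as a set.

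The conjugates of $tU$ cover $\Fc$. So no non-zero invariant ideal of $\C[\Fc]$ annihilates $N/\hbar N$. The map from $S_\chi$ onto its image in $\End M'$ is therefore bijective modulo $\hbar$. That image is torsion free, so the map is bijective by Nakayama's lemma.

Hence $S$ acts faithfully on $M_\la$ and contains $V$ with multiplicity $\dim V[0]$. Lemma \ref{projective} gives the first claim. It also shows that every homomorphism $V\tp M_\la\to L_\la$ lifts to $M_\la$, which gives the second.
\end{proof}

\begin{propn}\label{Duflo}
Let $I\subset S$ be a proper invariant two-sided ideal. Then $IL_\la=0$. If $S/I$ is a domain, then $I$ is the annihilator of an irreducible highest weight module.
\end{propn}
\begin{proof}
We claim that $I$ is the annihilator of $M_\la/IM_\la$. Let $V\subset S$ be a finite dimensional submodule with $VM_\la\subset IM_\la$. Choose a finite dimensional submodule $V'\subset I$ with $V'M_\la=IM_\la$. By Lemma \ref{projective}, the action map $V\tp M_\la\to IM_\la$ lifts to $V'\tp M_\la$. The lift is an equivariant map $V\to V'\tp\End^\circ M_\la=V'\tp S$. So $V\subset V'S\subset I$, as claimed.

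In particular $IM_\la\ne M_\la$, so $IL_\la=0$. The annihilators of the composition factors of $M_\la/IM_\la$ contain $I$, and a product of them lies in $I$. If $S/I$ is a domain, one of them equals $I$.
\end{proof}

\section{Module $V\tp L_\la$: the closed case}\label{secTP}
In this section $q\in\C^\times$ is not a root of unity, and $\log q$ is fixed. Take $\la$ with $q^{2(\la+\rho)}=tq^{2\rho_\k}$, and assume that
\begin{equation}\label{generic}
\al(t)q^{2(\rho_\k,\al)}\notin q^{(\al,\al)\Z}\quad\mbox{for all }\al\in\Rm^+\setminus\Rm_\k.
\end{equation}
This holds for all $q$ if $t$ has finite order. The argument applies equally over $\F$, with $t$ replaced by $tq^{2\eta}$, $\eta\in\c^*[\![\hbar]\!]$; there (\ref{generic}) is automatic.

For $\xi\in P$ put $M(\xi)=M_{\la+\xi}$, $L(\xi)=L_{\la+\xi}$, and $w\cdot\xi=w(\xi+\rho_\k)-\rho_\k$. If $\xi$ is $\k$-dominant, let $Y_\xi$ be the irreducible $K$-module of highest weight $\xi$.

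The contravariant determinants of $M(\xi)$ are products of the factors $q^{2(\la+\xi+\rho,\al)}-q^{m(\al,\al)}$, with $\al\in\Rm^+$ and $m\geqslant1$ \cite{DCK}. By (\ref{generic}), such a factor vanishes exactly when $\al\in\Rm_\k^+$ and $m=(\xi+\rho_\k,\al^\vee)$. The Jantzen filtration then gives the usual consequences \cite{Jo}. In that case $M(s_\al\cdot\xi)\subset M(\xi)$. All composition factors of $M(\xi)$ have the form $L(w\cdot\xi)$, $w\in W_\k$. Weight modules of finite length with factors $L(\xi)$, $\xi\in P$, split into blocks indexed by the $W_\k$-orbits. The proof below is the translation argument of Jantzen and of Kac and Wakimoto \cite{KW}.

\begin{thm}\label{semisimple}
For $\k$-dominant $\xi\in P$ one has
$$
L(\xi)=M(\xi)\Big/\sum_{\al\in\Pi_\k}M(s_\al\cdot\xi),\qquad
\ch L(\xi)=\frac{e^\la\,\ch Y_\xi}{\prod_{\al\in\Rm^+\setminus\Rm_\k}(1-e^{-\al})}.
$$
For finite dimensional $V$, the module $V\tp L(\xi)$ is a direct sum of modules $L(\xi')$ with $\k$-dominant $\xi'$, with multiplicities $[V\tp Y_\xi:Y_{\xi'}]$.
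\end{thm}
\begin{proof}
Fix $\al\in\Pi_\k$. Since $\al^\vee$ is primitive in the coroot lattice, there is $\zeta\in P$ with $(\zeta,\al^\vee)=-1$ and $(\zeta,\beta^\vee)\geqslant0$ for the other $\beta\in\Pi_\k$. Let $T_\al$ be tensoring with the irreducible module of extremal weight $\zeta-\xi$, followed by projection to the block of $\zeta$. We have $|w'\cdot\zeta-w\cdot\xi|\geqslant|\zeta-\xi|$, with equality only if $w'\cdot\zeta=w\cdot\zeta$. Hence $\ch T_\al M(w\cdot\xi)=\ch M(w\cdot\zeta)$, and $T_\al$ kills $M(\xi)/M(s_\al\cdot\xi)$.

So a composition factor of the quotient in the statement is killed by all the $T_\al$. Write its character as $\sum_wa(w)\ch M(w\cdot\xi)$. Then $a(ws_\al)=-a(w)$ for all $\al\in\Pi_\k$, and $a(1)\neq0$. The factor is therefore $L(\xi)$, which occurs once, and $a(w)=\det w$. Weyl's formula gives the character.

The characters determine the composition factors of $V\tp L(\xi)$. Non-isomorphic ones lie in different blocks, and $L(\xi')$ has no self-extensions among weight modules.
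\end{proof}

\section{Twisted KZ associator}
Let $\C_\hbar[\k]\subset U(\k)\tp\D$ be the $\D$-subalgebra generated by the elements $\mu(x)=2\hbar x$, $x\in\k$. It is a flat deformation of $\C[\k]$.

\begin{definition}
An admissible algebra is a $\D$-algebra $A$ with a rational $K$-action and an equivariant homomorphism $\C_\hbar[\k]\to A$ such that $[\mu(x),a]=2\hbar\,x\cdot a$, the isotypic components of $A$ are $\D$-finite, $A/\hbar A$ is commutative, and $\C[\k]\to A/\hbar A$ factors through $\C[\Nc]$.
\end{definition}

Let $\Mc$ be the category of right $A$-modules $M=Y\tp A$, where $Y$ is a finite dimensional $K$-module, with $K$-equivariant $A$-linear maps. The operator $\mu_M(x)=2\hbar x\tp1+1\tp\mu(x)$ equals $2\hbar$ times the action of $x$ plus right multiplication by $\mu(x)$. So it commutes with all morphisms.

Let $(x_a)$ be an orthonormal basis of $\k$. Put $\Omega^\k=\sum x_a\tp x_a$, $C_\k=\sum x_a^2$ and $\kappa=\hbar/\pi i$. Let $\Omega$ and $C$ be the same elements for $\g$. For a $G$-module $V$, define a natural endomorphism of $V\tp M$ by
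$$
X_{V,M}=\frac1{2\pi i}\Bigl(\sum_ax_a\tp\mu_M(x_a)+\hbar C_\k\tp1\Bigr).
$$
It is nilpotent modulo $\hbar$, and
\begin{equation}\label{X}
X_{V,V'\tp M}=X_{V,M}+\kappa\Omega^\k,\qquad X_{V\tp V',M}=X_{V,V'\tp M}+X_{V',M}.
\end{equation}

Order $\C$ lexicographically, real part first. Write $\g=\oplus_{0\leqslant\theta<1}\g_\theta$, where $\mathrm{Ad}_t=e^{-2\pi i\theta}$ on $\g_\theta$. Split $\Omega=\sum\Omega_\theta$ with $\Omega_\theta\in\g\tp\g_\theta$, so that $\Omega_0=\Omega^\k$. On $V_1\tp\cdots\tp V_n\tp M$ consider the system
\begin{equation}\label{KZ}
z_i\partial_iF=\Bigl(X_i+\kappa\sum_{j\ne i}r_{ij}\Bigr)F,\qquad
r_{ij}=\sum_\theta\Bigl(\frac{z_j}{z_i}\Bigr)^\theta\frac{z_i}{z_i-z_j}(\Omega_\theta)_{ij},
\end{equation}
where $X_i=X_{V_i,M}$. One has $r_{ij}+r_{ji}=\Omega^\k_{ij}$. So the sum of the coefficients is the constant $X=X_{V_1\tp\cdots\tp V_n,M}$, and the system reads $dF=\omega F$ with
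\begin{equation}\label{omega}
\omega=\sum_iX_i\,d\log z_i+\kappa\sum_{i<j}\bigl(\Omega^\k_{ij}\,d\log z_i+r_{ji}\,d\log(z_j/z_i)\bigr).
\end{equation}

\begin{lemma}
The system (\ref{KZ}) is compatible.
\end{lemma}
\begin{proof}
The form (\ref{omega}) is closed. By (\ref{X}) and naturality, $X_{V_1\tp V_2,M}=X_1+X_2+\kappa\Omega^\k_{12}$ commutes with $X_1$. It commutes with $r_{12}$, which is $K$-invariant. Hence $[X_1+\kappa r_{12},X_2+\kappa r_{21}]=0$.

It remains to show that $[r_{12},r_{23}]+[r_{13},r_{21}]+[r_{13},r_{23}]=0$. Take the component with third leg in $\g_\theta$. If $0\neq[\g_{\theta'},\g_{\theta''}]\subset\g_\theta$, then $\theta'+\theta''-\theta\in\{0,1\}$. So this component is $z_3^\theta$ times a rational function of $z_3$ which is regular at $0$ and vanishes at $\infty$. Its poles are at most simple, at $z_3=z_1$ and $z_3=z_2$. The residues there come from $[\Omega_{13},r_{21}+r_{23}]$ and $[r_{12}+r_{13},\Omega_{23}]$, which vanish by invariance of $\Omega$.
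\end{proof}

We solve the system modulo each power of $\hbar$. Its coefficients then lie in a finite dimensional nilpotent algebra $\n$, generated by the $X_i$ and by $\hbar\End_\Mc$. Let $\Gamma$ be the additive monoid generated by the numbers $1-\theta>0$. Call a function of small $x_1,\ldots,x_d>0$ tame if it is a finite sum of terms $x^\sigma f(x)$, with $\sigma\in\Gamma^d$ and $f$ holomorphic at $0$. Taking the constant term is a homomorphism on tame functions.

\begin{lemma}\label{normalized}
A compatible system $x_i\partial_iF=H_iF$ with tame $\n$-valued coefficients of constant terms $N_i$ has a unique solution $P(x)\prod x_i^{N_i}$ with $P$ tame of constant term $1$. We write $F\sim\prod x_i^{N_i}$.
\end{lemma}
\begin{proof}
Compatibility implies that the $N_i$ commute. The operator $\partial=\sum x_i\partial_i$ is invertible on tame functions without constant term. By induction on the powers of $\n$, the equation $\partial P=(\sum H_i)P-P\sum N_i$ has a unique tame solution with constant term $1$, and only the zero solution with constant term $0$. By compatibility, $x_i\partial_iP-H_iP+PN_i$ is a solution of the latter kind.
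\end{proof}

For $n=2$ put $z_1=1$ and $z=z_2\in(0,1)$. Let $F_0\sim z^{X_2}$ and $F_1\sim(1-z)^{\kappa\Omega}$, and define
$$
\Psi_{V_1,V_2,M}=F_0^{-1}F_1\colon(V_1\tp V_2)\tp M\to V_1\tp(V_2\tp M).
$$
This is a universal power series in $X_2$ and the $\kappa\Omega_\theta$. It equals $1$ modulo $\hbar$, and it equals $1$ if $V_1$ or $V_2$ is trivial. Let $\Phi$ be Drinfeld's associator, defined in the same way by the ordinary KZ equation with parameter $\kappa$.

\begin{propn}\label{pentagon}
$\Psi_{V_1,V_2,V_3\tp M}\Psi_{V_1\tp V_2,V_3,M}=\Psi_{V_2,V_3,M}\Psi_{V_1,V_2\tp V_3,M}\Phi_{V_1,V_2,V_3}$.
\end{propn}
\begin{proof}
We follow Drinfeld's method \cite{D,EE}. Take $z_1>z_2>z_3>0$ and place $M$ at $0$. Each of the five bracketings of $V_1V_2V_3M$ has two inner brackets $\beta$. Let $x_\beta$ be the diameter of $\beta$ divided by that of the next bracket containing it. The two ratios $x_\beta$ and $z_1$ are coordinates.

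For $i<j$, either $z_j/z_i$ or $1-z_j/z_i$ is a non-constant monomial in the $x_\beta$ times a unit. So the coefficients of (\ref{omega}) are tame. The constant term $N_\beta$ is $X_{V_i\tp\cdots\tp V_3,M}$ for $\beta=(V_i\cdots V_3M)$. If $\beta$ does not contain $M$, it is $\kappa\sum\Omega_{ij}$, summed over $i<j$ in $\beta$. Lemma \ref{normalized} gives five solutions $F\sim z_1^X\prod x_\beta^{N_\beta}$.

Adjacent bracketings share one bracket $\beta$. Continuation from one to the other takes finitely many integrations in the remaining ratio. So the two solutions keep the form $Px_\beta^{N_\beta}z_1^X$ with $P$ tame in $x_\beta$. Their constant quotient can thus be computed after discarding the non-constant terms in $x_\beta$. By (\ref{X}), the form $\omega$ then becomes
$$
\begin{array}{ll}
(V_1V_2):&\kappa\Omega_{12}\,d\log(1-z_2/z_1)+\omega_{V_1\tp V_2,V_3,M},\\
(V_2V_3):&\kappa\Omega_{23}\,d\log(1-z_3/z_2)+\omega_{V_1,V_2\tp V_3,M},\\
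(V_3M):&X_3\,d\log z_3+\omega_{V_1,V_2,V_3\tp M},\\
(V_2V_3M):&X_{V_1,V_2\tp V_3\tp M}\,d\log z_1+\omega_{V_2,V_3,M},\\
(V_1V_2V_3):&X\,d\log z_1+\kappa\sum_{i<j}\Omega_{ij}\,d\log\bigl((z_i-z_j)/z_1\bigr).
\end{array}
$$
In each line the first summand commutes with the second. After it is split off, the two solutions are normalized as in the definition of $\Psi$ or $\Phi$. Hence the five quotients are the five factors in the statement.
\end{proof}

Define natural automorphisms of $V\tp M$ by
\begin{equation}\label{Q}
E_V=\pi_V(t)\,e^{2\pi iX_{V,M}},\qquad Q_V=E_V\,\pi_V(q^{-C}).
\end{equation}

\begin{propn}\label{reflection}
Let $\Psi=\Psi_{V_1,V_2,M}$, and let $\Psi'$ be $\Psi_{V_2,V_1,M}$ transported to $V_1\tp V_2\tp M$ by the flip. Then
$$
Q_{V_1\tp V_2}=q^{-\Omega}\,\Psi'^{-1}Q_{V_1}\Psi'\,q^{\Omega}\,\Psi^{-1}Q_{V_2}\Psi.
$$
\end{propn}
\begin{proof}
On $z>1$ take the solutions $F_1^+\sim(z-1)^{\kappa\Omega}$ and $F_\infty\sim z^{X-X_1}$. The substitution $F(z)\mapsto F(1/z)z^X$ exchanges the roles of $V_1$ and $V_2$, so $F_\infty^{-1}F_1^+=\Psi'$. Put $z=e^u$. Continuing past $z=1$ from above or below, we get
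$$
F_0=F_\infty\Psi'q^{\mp\Omega}\Psi^{-1}\quad\mbox{on the strip }0<\pm\mathrm{Im}\,u<2\pi.
$$
Let $t_2=\pi_{V_2}(t)$. The shift $u\mapsto u+2\pi i$ conjugates the equation by $t_2^{-1}$. Uniqueness in Lemma \ref{normalized} gives
$$
t_2F_0(u+2\pi i)=F_0(u)E_{V_2},\qquad t_2F_\infty(u+2\pi i)=F_\infty(u)E_{V_1}^{-1}E_{V_1\tp V_2}.
$$
Comparing the two strips, we find
$$
\Psi'q^{\Omega}\Psi^{-1}E_{V_2}=E_{V_1}^{-1}E_{V_1\tp V_2}\Psi'q^{-\Omega}\Psi^{-1}.
$$
The operator $E_{V_1\tp V_2}$ commutes with all other factors. Solve for it and use $\Delta(C)=C_1+C_2+2\Omega$.
\end{proof}

\section{The induced algebra $B(A)$}
By Drinfeld's theorem \cite{D}, the category of $U_\hbar(\g)$-modules which are $\D$-free of finite rank is braided equivalent to the category of finite dimensional $G$-modules, with scalars extended to $\D$, associator $\Phi$, and braiding $\mathrm{flip}\circ q^\Omega$. The equivalence is the identity modulo $\hbar$. By Proposition \ref{pentagon}, $\Mc$ is a module category over it.

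Let $B(A)$ be the internal endomorphism algebra of the object $A\in\Mc$, see \cite{O}. It is the direct sum of $V\tp\Hom_K(V,A)$ over irreducible $V$, so that
$$
\Hom(V,B(A))=\Hom_K(V,A)=\Hom_\Mc(V\tp A,A).
$$
The product of $f\colon V\tp A\to A$ and $f'\colon V'\tp A\to A$ is $f\circ(1\tp f')\circ\Psi_{V,V',A}$. Duality gives identifications
\begin{equation}\label{equiv}
\Hom_{B(A)}\bigl(V\tp B(A),V'\tp B(A)\bigr)=\Hom_\Mc(V\tp A,V'\tp A)
\end{equation}
of equivariant maps, compatible with composition and with the module structures.

The functor $B$ is exact on the underlying $K$-modules. Since $\Psi=1$ modulo $\hbar$, we have $B(A)/\hbar B(A)=\Ind_K^G(A/\hbar A)$ as algebras. Under (\ref{equiv}), Proposition \ref{reflection} is the relation (\ref{fusion}). So $\Q_V\mapsto Q_V$ defines an equivariant homomorphism
$$
\varphi\colon\C_\hbar[G]\to B(A),
$$
natural in $A$. By (\ref{Q}), its classical limit is the pull-back along (\ref{fibre}) followed by the map induced from $\C[\Nc]\to A/\hbar A$.

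The Harish-Chandra isomorphism identifies the centre of $\C_\hbar[\k]$ with $\D[\h]^{W_\k}$. On a $U(\k)$-module of infinitesimal character $\gm$, this centre acts by $\chi_\gm$. For $\chi\in\mathcal X$ let $A_\chi$ be the central quotient of $\C_\hbar[\k]$. By \cite{Ko} it is admissible and $\D$-free, with classical limit $\C[\Nc]$.

\begin{propn}\label{iso}
For every $\chi\in\mathcal X$, the map $\varphi$ induces an isomorphism $S_\chi\to B(A_\chi)$.
\end{propn}
\begin{proof}
The main point is to show that $\varphi(\tau_V)$ is given by (\ref{chi}). This element is the partial trace of $Q_V$, which is built from $\Psi^{\pm1}$, $Q_V$ and the duality maps of $V$. All of these are universal series in $\hbar$ and the $\mu(x)$. Hence $\varphi(\tau_V)=\chi(z_V)$ for a series $z_V\in\C[\![\h]\!]^{W_\k}[\![\hbar]\!]$ which does not depend on $\chi$. It suffices to identify $\chi_\gm(z_V)$ for a Zariski dense set of $\gm\in\h^*$, since this determines every homogeneous component of $z_V$ in $(x,\hbar)$.

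Take $\gm$ outside countably many hyperplanes, and let $V$ be irreducible. The invariants of $B(A_{\chi_\gm})$ are scalars. So $\varphi$ has a central character, which is evaluation at a point $s$ of $T$ over an algebraic closure of $\F$. By (\ref{equiv}), $Q_V$ satisfies (\ref{CH}) with this $s$.

Now let $Q_V$ act on the tensor product of $V$ with the Verma $\k$-module of highest weight $\gm-\rho_\k$. This product is a direct sum of Verma modules of highest weights $\gm-\rho_\k+\nu$, with $\nu$ a weight of $V$. On such a summand $2\pi iX=\hbar(|\gm+\nu|^2-|\gm|^2)$, so $Q_V$ acts by
$$
\nu(tq^{2\gm})\,q^{(\nu,\nu)-c_V}.
$$
These scalars are distinct for distinct $\nu$, so they are all the roots of (\ref{CH}). Summing the roots gives
$$
\sum_\nu\nu(s)q^{(\nu,\nu)}=\sum_\nu\nu(tq^{2\gm})q^{(\nu,\nu)}.
$$
By induction on the highest weight of $V$, every $W$-orbit sum takes the same value at $s$ and at $tq^{2\gm}$. Hence $z_V=\Tr_V(te^x)$.

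Thus $\varphi$ factors through $S_\chi$. The resulting map is bijective modulo $\hbar$, by (\ref{fibre}). Both algebras have $\D$-finite isotypic components, and $B(A_\chi)$ is free. Nakayama's lemma finishes the proof.
\end{proof}

\begin{propn}\label{ideals}
The assignment $J\mapsto B(J)=\oplus_VV\tp\Hom_K(V,J)$ is a bijection from the $K$-stable right ideals of $A$ to the invariant right ideals of $B(A)$. For $A=A_\chi$ all these ideals are two-sided.
\end{propn}
\begin{proof}
An invariant right ideal of $B(A)$ is the same as a family of $\D$-submodules $I(V)\subset\Hom(V,B(A))$ which is stable under composition with all equivariant $B(A)$-linear maps $V'\tp B(A)\to V\tp B(A)$. By (\ref{equiv}), this is a family $I(V)\subset\Hom_\Mc(V\tp A,A)$ stable under composition with morphisms of $\Mc$.

Given such a family, let $J\subset A$ be the sum of the images of its members. Since $K$ is reductive, every morphism $V'\tp A\to J$ factors through a finite direct sum of members. So $I(V)=\Hom_K(V,J)$. These spaces determine $J$, because every irreducible $K$-module occurs in some $V$.

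A $K$-stable right ideal $J\subset A_\chi$ is two-sided, since $\mu(x)a=a\mu(x)+2\hbar\,x\cdot a$. Then $B(J)$ is the kernel of the algebra map $B(A_\chi)\to B(A_\chi/J)$.
\end{proof}

\section{Quantum conjugacy classes}
Let $O=G\times_KO_e$ be an arbitrary conjugacy class. An embedded quantization of $\overline O_e$ means a $K$-equivariant $\D$-free quotient of $\C_\hbar[\k]$ with classical limit $\C[\overline O_e]$.

\begin{thm}\label{bijection}
The assignment $A\mapsto B(A)$ is a bijection from the embedded quantizations of $\overline O_e$ to those of $\overline O$.
\end{thm}
\begin{proof}
On either side, the invariants of an embedded quantization are scalars. So it is a quotient of $A_\chi$, respectively of $S_\chi$, for a unique $\chi\in\mathcal X$. Propositions \ref{iso} and \ref{ideals} match these quotients. The algebra $B(A)$ is free if and only if $A$ is. Its classical limit is $\Ind_K^G(A/\hbar A)$, which is $\C[\overline O]$ if and only if $A/\hbar A=\C[\overline O_e]$.
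\end{proof}

We start with closed classes. Write $\Q_i=\Q_{V(\omega_i)}$. Choose an equivariant map $\Theta_i$ from the adjoint module of $U_\hbar(\g)$ to the span of the entries of $\Q_i$ which deforms $\nabla f_i$. It has the form $\Theta_i(x)=\Tr(\vartheta_i(x)\Q_i)$, with $\vartheta_i(x)\in\End V(\omega_i)$.

\begin{thm}\label{closed}
Let $O$ be the class of $t$. For $\eta\in\c^*[\![\hbar]\!]$ define $\la$ by (\ref{lambda}) with $\gm=\rho_\k+\eta$. The image of $\C_\hbar[G]$ in $\End(L_\la)$ is an embedded quantization of $O$, and every embedded quantization arises from a unique $\eta$. The defining relations are
\begin{equation}\label{relations}
\Tr(q^{2h_\rho}\Q_i)=f_i(tq^{2\gm}),\quad i=1,\ldots,r,\qquad\quad\sum_ic_i\Tr\bigl(\vartheta_i(x)\Q_i\bigr)=0.
\end{equation}
Here $x$ runs over the adjoint module, and $c\in\D^r$ runs over the solutions of the linear system
$$
\sum_ic_i\Tr\bigl(\vartheta_i(h)q^{2\la}\bigr)=0\quad\mbox{for all $h$ of weight zero in the adjoint module.}
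$$
\end{thm}
\begin{proof}
The embedded quantizations of $\{0\}\subset\k$ are the algebras $A=\D$ with $\mu(x)=2\hbar\eta(x)$, $\eta\in\c^*[\![\hbar]\!]$. They have central character $\chi_\gm$, and $\gm$ is dominant. By Theorem \ref{bijection}, the $B=B(A)$ are all the embedded quantizations of $O$. By Proposition \ref{ideals}, $B[\hbar^{-1}]$ has no non-trivial invariant ideals. So Proposition \ref{Duflo} shows that the kernel of $S\to B[\hbar^{-1}]$ is the annihilator of $L_\la$. Hence $B$ is the image of $\C_\hbar[G]$.

By Lemma \ref{kill} and (\ref{ev}), the solutions $c$ form the kernel of the map $\D^r\to\Hom(\g,B)$, $c\mapsto\sum c_i\Theta_i$. This map is surjective modulo $\hbar$, by Proposition \ref{equations}. So it splits, and its kernel reduces onto the classical kernel. The relations (\ref{relations}) therefore hold in $B$ and reduce to generators of the ideal of $O$. The quotient by them has $\D$-finite isotypic components, and its map onto the free module $B$ is bijective modulo $\hbar$. Hence it is bijective.
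\end{proof}

The module $L_\la$ is described by Theorem \ref{semisimple}. For $G=SP(2n)$, let the eigenvalue $+1$ of $t$ have multiplicity $2p$. On the block of the eigenvalue $-1$, formula (\ref{lambda}) gives $q^{2(\la,\varepsilon_i)}=-q^{-2p}$. This is the condition found in \cite{M3}.

For general classes we need two results on nilpotent orbits. First, the graded Poisson algebra $\C[O_e]$ has a canonical $K$-equivariant filtered quantization $\Ac$, with a quantum comoment map $U(\k)\to\Ac$ \cite{Lo,LMM}. Second, the kernel $I_e$ of this map, called the unipotent ideal, is maximal; see \cite{LMM} and the first theorem in the introduction of \cite{MM}.

It follows that $\Ac=U(\k)/I_e$. Indeed, $U(\k)/I_e$ has associated variety $\overline O_e$, and $\Ac$ has multiplicity one along $O_e$. So the cokernel is a Harish-Chandra bimodule of smaller Gelfand-Kirillov dimension. Its left annihilator is then strictly larger than $I_e$, and the cokernel is zero.

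\begin{thm}\label{main}
Let $O=G\times_KO_e$ be any conjugacy class of $G$. Let $\gm$ be a dominant representative of the infinitesimal character of $I_e$, and define $\la$ by (\ref{lambda}). There is a quantization $\C_\hbar[O]$ of $\C[O]$ such that
$$
\mathrm{im}\bigl(\C_\hbar[G]\to\End L_\la\bigr)\ \subset\ \C_\hbar[O]\ \subset\ \C_\hbar[O][\hbar^{-1}]=\End^\circ L_\la.
$$
The first inclusion is an equality if and only if $\overline O$ is normal.
\end{thm}
\begin{proof}
Let $A=\sum_n\hbar^n\Ac_{\leqslant n}\tp\D$ be the Rees algebra. It is admissible and free, with classical limit $\C[O_e]$. So $\C_\hbar[O]=B(A)$, with the map $\varphi$, is a quantization of $\Ind_K^G\C[O_e]=\C[O]$.

The map $A_{\chi_\gm}\to A$ becomes surjective when $\hbar$ is inverted. By exactness of $B$ and Proposition \ref{iso}, the map $S\to B(A)[\hbar^{-1}]$ is surjective. The algebra $\Ac$ is simple with centre $\C$, so $A[\hbar^{-1}]=\Ac\tp\F$ is simple. Its $K$-stable right ideals are two-sided. By Proposition \ref{ideals}, $B(A)[\hbar^{-1}]$ has no non-trivial invariant ideals.

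By Proposition \ref{Duflo}, the kernel of $S\to B(A)[\hbar^{-1}]$ is therefore the annihilator of $L_\la$. Proposition \ref{Kostant} gives $B(A)[\hbar^{-1}]=\End^\circ L_\la$. Finally, by Nakayama's lemma, $\varphi$ is surjective if and only if $\C[\overline O]=\C[O]$.
\end{proof}

It remains to discuss non-normal closures. Brylinski \cite{Br} proved that, for every nilpotent orbit of $\mathfrak{gl}(n)$ or $\mathfrak{sp}(2n)$, the enveloping algebra has a quotient whose associated graded algebra is the coordinate ring of the orbit closure.

\begin{thm}\label{symplectic}
If $G=SL(n)$ or $SP(2n)$, the closure of every conjugacy class has an embedded quantization which is the image of $\C_\hbar[G]$ in the endomorphisms of an irreducible highest weight module.
\end{thm}
\begin{proof}
The simple summands of $\k$ have types $A$ and $C$. The Rees algebra $A$ of the tensor product of Brylinski's quotients is an embedded quantization of $\overline O_e$. Its central character is $\chi_\gm$ for some dominant $\gm\in\h^*$. By Theorem \ref{bijection}, $B(A)$ is an embedded quantization of $\overline O$. It is a domain, because it is free and its classical limit is a domain. Apply Proposition \ref{Duflo}.
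\end{proof}

This does not extend to all groups, so in Theorem \ref{main} one cannot replace $\C[O]$ with $\C[\overline O]$ and ask for a quotient.

\begin{propn}\label{E8}
The closure of the unipotent class $A_3+2A_1$ in $E_8$ has no embedded quantization.
\end{propn}
\begin{proof}
Here $t=1$. The variety $\overline O_e$ is not normal, since it has the singularity $m'$ \cite[\S1.8.4]{FJLS}. By the tables of \cite{Ca}, $\dim O_e=172$, no orbit has dimension $170$, and the reductive centralizer of $e$ has type $B_2+A_1$. So $H^2(O_e,\C)=0$, and the boundary has codimension at least $4$. The normalization is Cohen-Macaulay (Hinich and Panyushev, see \cite[\S1.2]{FJLS}), hence $H^1(O_e,\mathcal O)=H^2(O_e,\mathcal O)=0$. Under this vanishing, sheaf quantizations of a symplectic variety are determined by their periods in $H^2(O_e,\C)[\![\hbar]\!]$ \cite{BK}. So $O_e$ has a unique sheaf quantization $\mathcal D$.

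Suppose the proposition fails. By Theorem \ref{bijection}, $\overline O_e$ has an embedded quantization $A'$. Let $A$ be the Rees algebra of $\Ac$. Localization embeds both $A$ and $A'$ in $\Gamma(O_e,\mathcal D)$, whose classical limit is $\C[O_e]$. This gives two homomorphisms $\mu,\mu'\colon\C_\hbar[\g]\to\Gamma(O_e,\mathcal D)$ which agree modulo $\hbar$.

Suppose $\mu'(x)-\mu(x)=\hbar^nb(x)$ modulo $\hbar^{n+1}$ for $x\in\g$, with $n\geqslant1$. Then $b\colon\g\to\C[O_e]$ is a cocycle, so $b(x)=x\cdot f$ by Whitehead's lemma. Lift $f$ to $\Gamma(O_e,\mathcal D)$ and apply $\exp(\frac12\hbar^{n-1}\mathrm{ad}f)$ to $\mu'$. This removes the discrepancy modulo $\hbar^{n+1}$. In the limit, $\mu$ and $\mu'$ differ by an automorphism and so have the same kernel.

Hence $A'[\hbar^{-1}]=(U(\g)/I_e)\tp\F=A[\hbar^{-1}]$. Then $\C[\overline O_e]\subset\C[O_e]$ have the same finite $G$-multiplicities, so they coincide. This contradicts non-normality.
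\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} T. Ashton, A. Mudrov, Quantization of borderline Levi conjugacy classes of orthogonal groups, arXiv:1310.7891.
\bibitem{BMO} A. Baranov, A. Mudrov, V. Ostapenko, Quantum exceptional group $G_2$ and its conjugacy classes, arXiv:1609.02483.
\bibitem{BBJ} D. Ben-Zvi, A. Brochier, D. Jordan, Quantum character varieties and braided module categories, Selecta Math. 24 (2018).
\bibitem{BK} R. Bezrukavnikov, D. Kaledin, Fedosov quantization in algebraic context, Moscow Math. J. 4 (2004).
\bibitem{Br} R. Brylinski, Dixmier algebras for classical complex nilpotent orbits via Kraft-Procesi models I, Progr. Math. 213 (2003); arXiv:math/0201103.
\bibitem{Ca} R. Carter, Finite groups of Lie type, Wiley, 1985.
\bibitem{DCK} C. De Concini, V. Kac, Representations of quantum groups at roots of 1, Progr. Math. 92 (1990).
\bibitem{D} V. Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990); On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, ibid. 2 (1991).
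\bibitem{En} B. Enriquez, Quasi-reflection algebras and cyclotomic associators, Selecta Math. 13 (2007).
\bibitem{EE} B. Enriquez, P. Etingof, Quantization of classical dynamical $r$-matrices with nonabelian base, Commun. Math. Phys. 254 (2005); arXiv:math/0311224.
\bibitem{FJLS} B. Fu, D. Juteau, P. Levy, E. Sommers, Generic singularities of nilpotent orbit closures, Adv. Math. 305 (2017); arXiv:1502.05770.
\bibitem{Jo} A. Joseph, Quantum groups and their primitive ideals, Springer, 1995.
\bibitem{JL} A. Joseph, G. Letzter, Verma module annihilators for quantized enveloping algebras, Ann. Sci. ENS 28 (1995).
\bibitem{KW} V. Kac, M. Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, Proc. Nat. Acad. Sci. USA 85 (1988).
\bibitem{KST} E. Karolinsky, A. Stolin, V. Tarasov, Equivariant quantization of Poisson homogeneous spaces and Kostant's problem, arXiv:0908.0349.
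\bibitem{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963).
\bibitem{Lo} I. Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, Selecta Math. 28 (2022); arXiv:1605.00592.
\bibitem{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi, Unipotent ideals and Harish-Chandra bimodules, arXiv:2108.03453.
\bibitem{MM} L. Mason-Brown, D. Matvieievskyi, Unipotent ideals for spin and exceptional groups, J. Algebra 615 (2023); arXiv:2109.09124.
\bibitem{M1} A. Mudrov, On quantization of Semenov-Tian-Shansky Poisson bracket on simple algebraic groups, St. Petersburg Math. J. 18 (2007); arXiv:math/0412360.
\bibitem{M2} A. Mudrov, Quantum conjugacy classes of simple matrix groups, Commun. Math. Phys. 272 (2007); arXiv:math/0412538.
\bibitem{M3} A. Mudrov, Non-Levi closed conjugacy classes of $SP_q(2n)$, Commun. Math. Phys. 317 (2013); arXiv:1110.2630.
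\bibitem{M4} A. Mudrov, Non-Levi closed conjugacy classes of $SO_q(N)$, arXiv:1112.2385.
\bibitem{M5} A. Mudrov, Vector bundles on quantum conjugacy classes, arXiv:2201.04568.
\bibitem{O} V. Ostrik, Module categories, weak Hopf algebras and modular invariants, Transform. Groups 8 (2003).
\bibitem{St} R. Steinberg, Regular elements of semisimple algebraic groups, Publ. Math. IHES 25 (1965).
\end{thebibliography}
\end{document}
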